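\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Ce}{{\mathbb C}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$\theta$-deformations and the Arzel\`a--Ascoli Theorem]
{Quantum Metrics on $\theta$-deformations via the Arzel\`a--Ascoli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanfeng Li proved that the Dirac operator makes every
$\theta$-deformation $M_\theta$ of a connected compact spin manifold $M$
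into a compact quantum metric space. We give a short proof. The elements
of $C(M_\theta)$ are the equivariant maps from $M$ to a quantum torus,
and the Dirac seminorm of such a map dominates its ordinary Lipschitz
constant. The result then follows from the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

An action of the torus $\Te^n$ on a compact spin manifold $M$ gives a
family of noncommutative spaces $M_\theta$, indexed by the real
skew-symmetric $n\times n$ matrices $\theta$. They were introduced by
Connes and Landi \cite{CL01}. Connes and Dubois-Violette \cite{CD01}
described them as fixed-point algebras in tensor products with the
quantum tori $\cA_\theta$. Each $M_\theta$ has a Dirac operator
$D_\theta$, and hence a seminorm $L_\theta(f)=\|[D_\theta,f]\|$.

Following Connes \cite{Connes89}, a seminorm $L$ on a unital
$C^*$-algebra determines a distance between states,
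\begin{equation} \label{metric:eq}
\rho_L(\phi,\psi)=\sup\{|\phi(a)-\psi(a)| : L(a)\le 1\}.
\end{equation}
Rieffel \cite{Rieffel98, Rieffel04} speaks of a compact quantum metric
space when this distance induces the weak-$*$ topology. The purpose of
this note is to give a simple proof of the following theorem of Li
\cite[Theorem 1.1]{Li05}.

\begin{theorem} \label{main:thm}
Suppose that $\Te^n$ acts smoothly on a connected compact spin manifold
$M$, and let $\theta$ be any real skew-symmetric $n\times n$ matrix.
Then $(C(M_\theta),L_\theta)$ is a $C^*$-algebraic compact quantum metric
space.
\end{theorem}

Li first proves a general criterion \cite[Theorem 4.1]{Li05} which reduces
the problem to the isotypic components of a compact group action. To apply
it, he compares $L_\theta$ with the seminorm given by a length function on
$\Te^n$, using a differential calculus on completed tensor products and a
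completely positive trace on the Clifford bundle. He then shows that
averaging over $\Te^n$ does not increase $L_\theta$, and computes
$L_\theta$ on each component. The criterion has had further applications
\cite{KK19, Kaad24}, but we know of no other proof of
Theorem~\ref{main:thm} in the literature.

We need none of these steps. We regard $f\in C(M_\theta)$ as an
equivariant map $M\to\cA_\theta$ and prove the single inequality
\begin{equation} \label{key:eq}
\|f(p)-f(p')\|\le L_\theta(f)\,\rho(p,p') \qquad (p,p'\in M),
\end{equation}
where $\rho$ is the geodesic distance. It comes from the classical
inequality for scalar functions, applied to the matrix coefficients of
$f$. Across $M$ it gives equicontinuity. Along an orbit it shows that
$f(p)$ is close to its Fej\'er means, uniformly in $f$. These are the two
hypotheses of the Arzel\`a--Ascoli theorem.

Two ingredients are borrowed, and both are proved below. The idea of
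computing norms on a full tensor product of Hilbert spaces, rather than on
its invariant part, is Li's \cite[Section 5.3]{Li05}. We carry it out with
right multiplications in place of his conjugation formula. Smoothing by an
approximate identity is the method Rieffel used for ergodic actions
\cite[Theorem 2.3]{Rieffel98}. Lipschitz constants of $C^*$-algebra-valued
maps also occur in \cite{AB17, Kaad23}. There the constant maps prevent
them from being quantum metrics by themselves, whereas here equivariance
excludes all constants except the scalars.

Sections~\ref{prelim:sec} and \ref{deform:sec} contain standard facts and
the definition of $M_\theta$. The compactness argument is in
Section~\ref{compact:sec}, and (\ref{key:eq}) is proved in
Section~\ref{estimate:sec}. Section~\ref{proof:sec} combines the two.

Integrals over $\Te^n$ are taken with respect to the Haar probability
measure. For $x\in\Te^n$ and $q\in\Ze^n$ we write
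$x^q=x_1^{q_1}\cdots x_n^{q_n}$. Inner products are linear in the first
variable.

\section{Preliminaries}
\label{prelim:sec}

\subsection{Quantum tori}

The $C^*$-algebra $\cA_\theta$ is the closed linear span of unitaries
$u_q$, $q\in\Ze^n$, with $u_qu_r=e^{i\pi q\cdot\theta r}u_{q+r}$. The
torus acts on it by $\tau_x(u_q)=x^qu_q$, and the canonical tracial state
is given by
\begin{equation} \label{trace:eq}
\tr(a)1=\int_{\Te^n}\tau_x(a)\,dx.
\end{equation}
The $u_q$ form an orthonormal basis of the GNS space $L^2(\cA_\theta)$, on
which $\cA_\theta$ acts faithfully by left multiplication and $\tau$ acts
unitarily. Let $R_q$ be \emph{right} multiplication by $u_q$ on this
space. It is a unitary which commutes with $\cA_\theta$, and
\begin{equation} \label{right:eq}
\tau_xR_q=x^qR_q\tau_x.
\end{equation}

\subsection{Dirac operators}

Let $M$ be a connected compact Riemannian spin manifold with spinor bundle
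$S$. Let $D$ be its Dirac operator, a self-adjoint operator on
$\cH=L^2(M,S)$ with core $C^\infty(M,S)$. For $g\in C^\infty(M)$ the
commutator $[D,g]$ is Clifford multiplication by $dg$
\cite[Section II.5]{LM89}. Its norm is therefore at most a constant times
$\|g\|_{C^1}$, and equals $\sup_M|dg|$ if $g$ is real. For real $g$,
integration along a geodesic gives
\begin{equation} \label{scalar:eq}
|g(p)-g(p')|\le\|[D,g]\|\,\rho(p,p').
\end{equation}
For complex $g$ the same inequality follows by considering
$\operatorname{Re}(\lambda g)$ with $|\lambda|=1$, since
$\|[D,\bar g]\|=\|[D,g]\|$.

\subsection{Compact quantum metric spaces}

\begin{definition} \label{cqms:def}
Let $L$ be a seminorm on a unital $C^*$-algebra $\cA$, with the value
$+\infty$ allowed. The pair $(\cA,L)$ is a \emph{$C^*$-algebraic compact
quantum metric space} if $L(a^*)=L(a)$ for all $a$, the kernel of $L$ is
$\Ce1$, and $\rho_L$ induces the weak-$*$ topology on the state space.
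\end{definition}

The next lemma is a form of \cite[Theorem 1.8]{Rieffel98}.

\begin{lemma} \label{criterion:lemma}
Suppose that $L$ is finite on a dense subspace, that $L(1)=0$, and that
$L(a^*)=L(a)$ for all $a$. If for some state $\mu$ the set
$B=\{a: L(a)\le1,\ \mu(a)=0\}$ is totally bounded in norm, then $(\cA,L)$
is a $C^*$-algebraic compact quantum metric space.
\end{lemma}
\begin{proof}
If $L(a)=0$, the bounded set $B$ contains all multiples of $a-\mu(a)1$, so
$a$ is a scalar. The supremum in (\ref{metric:eq}) may be taken over $B$,
so $\rho_L$-convergence means uniform convergence on $B$. States have norm
one and $B$ is totally bounded, so this is the same as pointwise
convergence on $B$. That in turn is weak-$*$ convergence, because $B$ and
$1$ span a dense subspace.
\end{proof}

\section{The $\theta$-deformations}
\label{deform:sec}

We use the definitions of \cite[Sections 11 and 13]{CD01} and
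\cite[Section 3]{Li05}. Let $M$ be as in Theorem~\ref{main:thm}, with a
$\Te^n$-invariant Riemannian metric, and put $\sigma_x(g)(p)=g(x^{-1}p)$
for $g\in C(M)$. As in \cite{Li05}, we may assume that the action lifts
to $S$. (It always does after composition with $x\mapsto x^2$, and the new
action with the matrix $\theta/4$ gives the same algebra, with $u_{2q}$ in
place of $u_q$.) The lift gives a unitary representation on $\cH$, also
written $\sigma$, which commutes with $D$ and implements the action on
$C(M)$.

The algebra $C(M_\theta)$ consists of the fixed points of
$\sigma\otimes\tau^{-1}$ in $C(M)\otimes\cA_\theta=C(M,\cA_\theta)$. In
other words, it consists of the continuous maps $f:M\to\cA_\theta$ with
\begin{equation} \label{equivariant:eq}
f(x^{-1}p)=\tau_x(f(p)) \qquad (x\in\Te^n,\ p\in M).
\end{equation}
The $*$-subalgebra $C^\infty(M_\theta)$ consists of the fixed points in
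the completed projective tensor product
$C^\infty(M)\hat\otimes\cA_\theta^\infty$. Here $\cA_\theta^\infty$ is
the space of series $\sum a_qu_q$, topologized by the weighted
$\ell^1$-norms $\sum(1+|q|)^k|a_q|$. So the elements of
$C^\infty(M_\theta)$ are the series
\begin{equation} \label{series:eq}
f=\sum_{q\in\Ze^n}f_q\otimes u_q
\end{equation}
with $f_q\in C^\infty(M)$, $\sigma_x(f_q)=x^qf_q$, and
$\sum_q(1+|q|)^k\|f_q\|_{C^k}<\infty$ for all $k$.

The algebra $C(M)\otimes\cA_\theta$ acts on the Hilbert space
$\cK=\cH\otimes L^2(\cA_\theta)$. Put $U_x=\sigma_x\otimes\tau_x^{-1}$,
and let $\tilde D$ be the self-adjoint closure of $D\otimes1$. Both
$\tilde D$ and $C(M_\theta)$ commute with $U$, so they restrict to the
space $\cH_\theta$ of $U$-invariant vectors. The restriction of $\tilde D$
is the deformed Dirac operator $D_\theta$.

\begin{definition} \label{seminorm:def}
For $f\in C^\infty(M_\theta)$, let $L_\theta(f)$ be the norm of
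$[D_\theta,f]$ on $\cH_\theta$. For all other $f\in C(M_\theta)$, let
$L_\theta(f)=+\infty$.
\end{definition}

We check in Section~\ref{estimate:sec} that these commutators are bounded
and that $C(M_\theta)$ acts faithfully on $\cH_\theta$.

\section{Equivariant Lipschitz Maps}
\label{compact:sec}

Fix $p_0\in M$, and define a state on $C(M_\theta)$ by
$\mu(f)=\tr(f(p_0))$.

\begin{proposition} \label{compact:prop}
The set $E$ of those $f\in C(M_\theta)$ which satisfy $\mu(f)=0$ and
$\|f(p)-f(p')\|\le\rho(p,p')$ for all $p,p'\in M$ is totally bounded.
\end{proposition}
\begin{proof}
The family $E$ is equicontinuous. By the Arzel\`a--Ascoli theorem for maps
into a Banach space, it suffices to show that $E(p)=\{f(p):f\in E\}$ is
totally bounded for each $p\in M$.

For $f\in E$, (\ref{trace:eq}) and (\ref{equivariant:eq}) give
$\int f(x^{-1}p_0)\,dx=\mu(f)1=0$. Hence
\[
\|f(p)\|\le\int_{\Te^n}\|f(p)-f(x^{-1}p_0)\|\,dx\le\diam M,
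\]
and $E(p)$ is bounded.

Let $\epsilon>0$. The function $x\mapsto\rho(p,x^{-1}p)$ is continuous and
vanishes at the identity. So there is a Fej\'er kernel $\varphi$, a
nonnegative trigonometric polynomial of integral one, with
$\int\varphi(x)\rho(p,x^{-1}p)\,dx<\epsilon$. The contraction
$\tau_\varphi(a)=\int\varphi(x)\tau_x(a)\,dx$ of $\cA_\theta$ has finite
rank, since it kills all but finitely many $u_q$. By
(\ref{equivariant:eq}), every $f\in E$ satisfies
\[
\|f(p)-\tau_\varphi(f(p))\|
\le\int_{\Te^n}\varphi(x)\,\|f(p)-f(x^{-1}p)\|\,dx<\epsilon.
\]
Thus $E(p)$ lies within $\epsilon$ of a bounded subset of a
finite-dimensional space.
\end{proof}

\section{The Lipschitz Estimate}
\label{estimate:sec}

\begin{lemma} \label{restriction:lemma}
If a bounded operator $T$ on $\cK$ commutes with every $U_x$ and every
$1\otimes R_q$, then $\|T\|=\|T|_{\cH_\theta}\|$.
\end{lemma}
\begin{proof}
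The space $\cK$ is the orthogonal sum of the $T$-invariant subspaces
$\cK_q=\{\xi:U_x\xi=x^{-q}\xi\text{ for all }x\}$. By (\ref{right:eq}),
the unitary $1\otimes R_q$ maps $\cH_\theta=\cK_0$ onto $\cK_q$. So $T$ is
a direct sum of copies of $T|_{\cH_\theta}$.
\end{proof}

In particular, $C(M_\theta)$ acts faithfully on $\cH_\theta$.

\begin{proposition} \label{estimate:prop}
Every $f\in C^\infty(M_\theta)$ has $L_\theta(f)<\infty$ and satisfies
{\rm(\ref{key:eq})}.
\end{proposition}
\begin{proof}
Write $f$ as in (\ref{series:eq}), and consider the norm-convergent series
\[
T=\sum_q[D,f_q]\otimes u_q.
\]
The identity $\tilde Df\xi=f\tilde D\xi+T\xi$ holds term by term for $\xi$
in the core $C^\infty(M,S)\otimes_{\rm alg}L^2(\cA_\theta)$. Since
$\tilde D$ is closed, it passes to the sum and then to the whole domain.
Thus $f$ preserves the domain of $\tilde D$, and $[\tilde D,f]=T$ there.
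Each term of $T$ commutes with $U$ and with the right multiplications, so
Lemma~\ref{restriction:lemma} gives
\[
L_\theta(f)=\|T|_{\cH_\theta}\|=\|T\|<\infty.
\]

For unit vectors $\eta,\zeta\in L^2(\cA_\theta)$, consider the scalar
function $g(p)=\langle f(p)\eta,\zeta\rangle$. It is the sum of the series
$\sum_q\langle u_q\eta,\zeta\rangle f_q$, which converges in
$C^\infty(M)$. If $V_\eta:\cH\to\cK$ denotes the isometry
$\psi\mapsto\psi\otimes\eta$, then
\[
[D,g]=\sum_q\langle u_q\eta,\zeta\rangle\,[D,f_q]=V_\zeta^*TV_\eta.
\]
Hence $\|[D,g]\|\le L_\theta(f)$, and (\ref{scalar:eq}) yields
\[
|\langle(f(p)-f(p'))\eta,\zeta\rangle|\le L_\theta(f)\,\rho(p,p').
\]
Taking the supremum over $\eta$ and $\zeta$ gives (\ref{key:eq}).
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}
\label{proof:sec}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
We apply Lemma~\ref{criterion:lemma}. Clearly $L_\theta(1)=0$, and
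$L_\theta(f^*)=L_\theta(f)$ because $D_\theta$ is self-adjoint.

The elements $g\otimes u_q$ with $g$ smooth span a dense subspace of
$C(M)\otimes\cA_\theta$. Averaging over $\sigma\otimes\tau^{-1}$ is a
contraction onto $C(M_\theta)$, and it sends $g\otimes u_q$ to
$\bigl(\int x^{-q}\sigma_x(g)\,dx\bigr)\otimes u_q\in C^\infty(M_\theta)$.
So $L_\theta$ is finite on a dense subspace.

Finally, by Proposition~\ref{estimate:prop} the set
$\{f:L_\theta(f)\le1,\ \mu(f)=0\}$ is contained in $E$, which is totally
bounded by Proposition~\ref{compact:prop}.
\end{proof}

\begin{remark} \label{radius:remark}
The same inequality bounds the radius of the state space, that is, half
its diameter. The bound on $E(p)$ shows that the radius is at most
$\diam M$. Also, if $f=f^*$ and $L_\theta(f)\le1$, then $\tr\circ f$ is
real and $1$-Lipschitz, hence within $\frac12\diam M$ of a constant. By
(\ref{trace:eq}), (\ref{equivariant:eq}) and (\ref{key:eq}) we have
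$\|f(p)-\tr(f(p))1\|\le\int\rho(p,xp)\,dx$. Since $\rho_{L_\theta}$ can be
computed using self-adjoint elements, the radius is at most
\[
\tfrac12\diam M+\max_{p\in M}\int_{\Te^n}\rho(p,xp)\,dx.
\]
This implies the estimate at the end of \cite{Li05}, where $\rho(p,xp)$ is
replaced by an upper bound proportional to the length of $x$.
\end{remark}

\begin{remark} \label{maximal:remark}
The theorem remains true if $L_\theta(f)=\|[D_\theta,f]\|$ is used for
every $f\in C(M_\theta)$ which preserves the domain of $D_\theta$ and has
bounded commutator with it. Indeed, the unitaries $1\otimes R_q$ exhibit
the pair $(\tilde D,f)$ as a direct sum of copies of
$(D_\theta,f|_{\cH_\theta})$. So $f$ preserves the domain of $\tilde D$,
and $\|[\tilde D,f]\|=L_\theta(f)$. The continuous function
$g=V_\zeta^*fV_\eta$ then preserves the domain of $D$, and
$[D,g]=V_\zeta^*[\tilde D,f]V_\eta$. Connes' distance formula
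\cite[Section VI.1]{Connes94} states that $\rho(p,p')$ is the supremum of
$|g(p)-g(p')|$ over all $g\in C(M)$ with $\|[D,g]\|\le1$. So
(\ref{scalar:eq}) holds for $g$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
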